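\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ol}{\overline}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\HD}{\operatorname{Hilb}^{\Delta}}
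\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Hilbert scheme of the diagonal]
{Hilbert scheme of the diagonal and the wonderful compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a flag variety with connected automorphism group $G$. Brion proved that the
irreducible component of $\Hilb(X\times X)$ through the diagonal is the wonderful
compactification of $G$. We prove, in any characteristic, that it is the whole connected
component if and only if every simple factor of $X$ is a projective space or has Picard
number at least two. In particular, the wonderful compactification of any adjoint group is
the fine moduli space of subschemes of $G/B\times G/B$ with the multigraded Hilbert
polynomial of the diagonal. This moduli space is smooth over $\BZ$.
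\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The graph of a projective transformation $g\in\PGL_{n+1}$ is a subvariety of
$\BP^n\times\BP^n$. When $g$ goes to infinity the graph breaks into pieces, the extreme
case being a chain $\bigcup_i\BP^{n-i}\times\BP^i$. Thaddeus~\cite{t} showed that the graphs
and their limits in the Hilbert scheme form the classical variety of complete collineations.

This variety can also be defined without taking limits. Cartwright and
Sturmfels~\cite[Corollary~3.6]{cs} proved that the scheme of {\em all} bihomogeneous ideals
with the Hilbert function of the diagonal is smooth and irreducible, and so coincides with
it. They expected many of their results to extend to other flag varieties~\cite[\S3]{cs}.

\subsection{}
\label{setup}
Let $k$ be an algebraically closed field of any characteristic, and let $X=G/P$ be a flag
variety over $k$, with $P$ a reduced parabolic subgroup. We take $G=\Aut^0(X)$, which is an
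adjoint semisimple group~\cite{d}. The decomposition of $G$ into simple factors decomposes
$X$ into a product of flag varieties, called the {\em simple factors} of $X$.

Brion~\cite{b1} extended the theorem of Thaddeus to this setting. The graphs of the elements
of $G$ are dense in an irreducible component of $\Hilb(X\times X)$, and this component, with
its reduced structure, is the wonderful compactification $\ol G$ of De~Concini and
Procesi~\cite{dp,s}. This leaves open whether other components, or nilpotents, appear along
the boundary of $\ol G$. The natural moduli problem is the following one.

\begin{defn}
Fix an ample line bundle on $X\times X$. Then $\HD_X$ is the open and closed subscheme of
$\Hilb(X\times X)$ parametrizing the subschemes that have the same Hilbert polynomial as
the diagonal and the same class in the Chow group $A_{\dim X}(X\times X)$.
\end{defn}

The class is locally constant in flat families, since it is determined by intersection
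numbers. We decide for every $X$ whether $\ol G$ solves this moduli problem.

\begin{thm}
\label{main}
\textup{(a)} The scheme $\HD_X$ is connected.

\textup{(b)} Suppose that every simple factor of $X$ is a projective space or has Picard
number at least $2$. Then $\HD_X$ is smooth, and $\HD_X=\ol G$ as schemes.

\textup{(c)} In all other cases $\HD_X$ is reducible, and it is singular along the closed
orbit of $\ol G$.
\end{thm}

So the theorem of Cartwright and Sturmfels fails for quadrics of dimension at least $3$
and for all Grassmannians other than projective spaces, but it holds for every variety of
complete flags. The latter case gives a purely numerical definition of $\ol G$.

\begin{cor}
\label{integral}
Let $\CB$ be the scheme of Borel subgroups of a split adjoint semisimple group over $\BZ$,
and let $\CL_\lambda$ be the line bundle on $\CB$ attached to an element $\lambda$ of the
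root lattice. Consider the functor sending a scheme $S$ to the set of closed subschemes
$Y\subset\CB\times\CB\times S$, flat and finitely presented over $S$, such that
\begin{equation*}
\chi(Y_s,\CL_\lambda\boxtimes\CL_{\lambda'})=\chi(\CB_s,\CL_{\lambda+\lambda'})
\end{equation*}
for all $\lambda,\lambda'$ and all geometric points $s$ of $S$. It is represented by a
smooth projective scheme over $\BZ$ whose geometric fibers are the wonderful
compactifications.
\end{cor}

\subsection{}
Everything is decided at one point of $\HD_X$, the union $Z=\bigcup_\mu X^\mu\times X_\mu$
of products of opposite Schubert varieties. Each component of $Z$ has a dense orbit under a
unipotent group, through a torus fixed point $z_\mu$ of the diagonal. Evaluating a first
order deformation of $Z$ at $z_\mu$ gives one linear functional $\ell_{\mu,\beta}$ for each
tangent weight $\beta$ of $X$ at the corresponding fixed point. The translates of these
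functionals span the cotangent space of $\HD_X$ at $Z$.

We then move between the points $z_\mu$ along nodal curves in $Z$. Curves contracted by a
projection to a smaller flag variety show that, under the assumption of (b), the
functional $\ell_{\mu,\beta}$ depends only on the root $\beta$. Curves attached to simple
roots show that translation adds just one more functional for each simple root. The total
is $\dim G$. When the Picard number is one there are no such projections, and one component
of $Z$ can be moved while the others stay in place.

\begin{rem}
\textup{(a)} The reduction to the single point $Z$, and with it part (a), is the argument
of~\cite{b2} and~\cite[\S2]{cs}. For $X=\BP^n$ the tangent space was computed from the
syzygies of a monomial ideal in~\cite[Lemma~3.4]{cs}, and our three kinds of functionals
match the three kinds of tangent vectors found there. On $\ol G$ the $\ell_{\mu,\beta}$
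are the differentials of the maps $p_w$ of~\cite[\S2]{b1}.

\textup{(b)} Group compactifications have other modular descriptions, by generalized
isomorphisms for $\operatorname{GL}_n$~\cite{k} and by bundles on chains of rational
curves~\cite{mt}. Models of $\ol G$ over a general base are constructed by other methods
in~\cite{l,n}. The new point in Corollary~\ref{integral} is the functor.

\textup{(c)} We do not list the components of $\HD_X$ in case (c), and we do not treat the
small diagonal of $X^m$ for $m\geq3$.
\end{rem}

\subsection{}
In~\S\ref{two} we recall Brion's theorem and prove Theorem~\ref{main}(a). The functionals
$\ell_{\mu,\beta}$ are introduced and compared in~\S\ref{three}. Part (b) is proved
in~\S\ref{four} and part (c) in~\S\ref{five}. Corollary~\ref{integral} is deduced
in~\S\ref{six}.

\section{Review of Brion's work}
\label{two}

\subsection{Roots and cells}
\label{cells}
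Choose a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $B^-$ be the
opposite Borel subgroup, and let $U,U^-$ be the unipotent radicals of $B,B^-$. We write
$\Phi$ for the root system, $\alpha_i$ and $\omega_i$ ($i\in I$) for the simple roots and
the fundamental weights, $W$ for the Weyl group, and $(\ ,\,)$ for a $W$-invariant scalar
product. A root $\beta$ has a reflection $s_\beta$ and a root subgroup $U_\beta$, and we
fix a nonzero root vector $E_\beta\in\fg=\operatorname{Lie}G$. Put $s_i=s_{\alpha_i}$.

Let $J\subset I$ index the simple roots that do not belong to the Levi subgroup of $P$.
The simple factors of $X$ correspond to the connected components $I'$ of the Dynkin
diagram, and the Picard number of such a factor is $|J\cap I'|\geq1$. We fix
\begin{equation*}
\omega=\sum_{j\in J}c_j\omega_j,
\end{equation*}
where the $c_j$ are positive real numbers, linearly independent over $\BQ$.

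The $T$-fixed points of $X$ are the points $e_\mu=wP$, where $\mu=w\omega\in W\omega$. The
group $U_\beta$ fixes $e_\mu$ if and only if $(\mu,\beta)\geq0$. The images of the
$E_\beta$ with $(\mu,\beta)<0$ form a basis of $T_{e_\mu}X$. We set
\begin{equation*}
C_\mu=Ue_\mu,\qquad C^\mu=U^-e_\mu,\qquad X_\mu=\ol{C_\mu},\qquad X^\mu=\ol{C^\mu}.
\end{equation*}
The Bruhat order is defined by $\mu\leq\nu$ if $X_\mu\subset X_\nu$, or equivalently
$X^\mu\supset X^\nu$.

\subsection{The total degeneration of the diagonal}
Consider the reduced subscheme
\begin{equation*}
Z=\bigcup_{\mu\in W\omega}X^\mu\times X_\mu\subset X\times X.
\end{equation*}
The component $X^\kappa\times X_\kappa$ meets $C^\nu\times C_\mu$ if and only if
$\mu\leq\kappa\leq\nu$. Hence $\bigsqcup_\mu C^\mu\times C_\mu$ is a smooth dense open
subset of $Z$. It is the special fiber of the interpolation of~\cite[\S2]{dg} for a regular
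cocharacter of $T$.

\begin{thm}[{\cite[Lemma~2, Theorem~3 and its proof]{b1}}]
\label{brion}
The reduced closure of the $G\times G$-orbit of the diagonal is an irreducible component of
$\Hilb(X\times X)$, equivariantly isomorphic to $\ol G$. The $B^-\times B$-fixed point of
$\ol G$ corresponds to $Z$.
\end{thm}

We regard $\ol G$ as a subscheme of $\HD_X$. The point $Z$ has a $T\times T$-stable open
neighborhood $U\times U^-\times\BA^I$ in $\ol G$, and the weights of $T\times T$ on $\BA^I$
are $\pm(\alpha_i,-\alpha_i)$; see~\cite[\S6.1]{bk}. In particular,
\begin{equation}
\label{weight}
\text{the weight $(0,-\alpha_i)$ has multiplicity one in $T_Z\ol G$.}
\end{equation}

\subsection{The Borel fixed point}

\begin{lem}[{cf.~\cite{b2}, \cite[\S2]{cs}}]
\label{unique}
Every nonempty closed $B^-\times B$-stable subset of $\HD_X$ contains $Z$.
\end{lem}

\begin{proof}
As $\HD_X$ is projective, such a subset contains a $B^-\times B$-fixed point $Y$. The
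irreducible components of $Y$ are of the form $X^\nu\times X_\mu$, and the classes of these
varieties form a basis of the Chow group of $X\times X$. So $Y$ and $Z$ have the same
fundamental cycle. Since $Z$ is reduced and equidimensional, it is a closed subscheme of
$Y$. Their Hilbert polynomials agree, so $Y=Z$.
\end{proof}

Every connected component of $\HD_X$ is stable under the connected group $B^-\times B$.
This proves Theorem~\ref{main}(a).

\section{Root functionals}
\label{three}

\subsection{Definition}
\label{functionals}
Let $\CI_Z$ be the ideal sheaf of $Z$. The tangent space of $\HD_X$ at $Z$ is
\begin{equation*}
\CT=\Hom(\CI_Z,\CO_Z).
\end{equation*}
The group $B^-\times B$ acts on $\CT$ and on $\CT^*$. An element $\xi\in\CT$ has a value
$\xi(z)$ in the normal space of $Z$ at each smooth point $z$. It is characterized by
$dF(\xi(z))=\xi(F)(z)$ for local sections $F$ of $\CI_Z$.

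The normal space at $z_\mu=(e_\mu,e_\mu)$ is
\begin{equation}
\label{normal}
(T_{e_\mu}X/T_{e_\mu}C^\mu)\oplus(T_{e_\mu}X/T_{e_\mu}C_\mu).
\end{equation}
It has a basis formed by the $E_\beta$ with $(\mu,\beta)<0$. The positive $\beta$ belong
to the first summand and the negative ones to the second. We define
$\ell_{\mu,\beta}\in\CT^*$ by
\begin{equation*}
\xi(z_\mu)=\sum_{(\mu,\beta)<0}\ell_{\mu,\beta}(\xi)E_\beta.
\end{equation*}

The situation is preserved if we transpose the factors of $X\times X$ and at the same time
interchange $B$ and $B^-$. This {\em symmetry} turns statements about positive roots into
statements about negative roots.

\begin{lem}
\label{span}
\textup{(a)} The $U^-\times U$-translates of the $\ell_{\mu,\beta}$ span $\CT^*$.

\textup{(b)} Let $\alpha>0$. If $(\mu,\alpha)\geq0$, then $1\times U_\alpha$ fixes each
$\ell_{\mu,\beta}$ with $\beta>0$. If $(\mu,\alpha)\leq0$, then $U_{-\alpha}\times1$
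preserves the span of the $\ell_{\mu,\beta}$ with $\beta>0$.
\end{lem}

\begin{proof}
(a) If $\xi$ is killed by all the translates, it vanishes at every point of the orbits
$(U^-\times U)z_\mu=C^\mu\times C_\mu$. They are dense in the reduced scheme $Z$, so
$\xi=0$.

(b) In both cases the group fixes $z_\mu$ and preserves the two summands
of~(\ref{normal}). In the first case it acts trivially on the first summand.
\end{proof}

\subsection{Broken lines}
\label{broken}
Let $\gamma>0$ and $(\mu,\gamma)>0$, and put $\nu=s_\gamma\mu$. The curve
\begin{equation*}
\Lambda=U_{-\gamma}e_\mu\cup\{e_\nu\}=U_\gamma e_\nu\cup\{e_\mu\}\simeq\BP^1
\end{equation*}
lies in $X^\mu\cap X_\nu$. So $Z$ contains the connected projective curve
\begin{equation*}
\Gamma=(\Lambda\times\{e_\mu\})\cup(\{e_\nu\}\times\Lambda).
\end{equation*}
It passes through $z_\mu$ and $z_\nu$, and has a node at $(e_\nu,e_\mu)$. We call it the
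{\em broken line} of $(\mu,\gamma)$.

\begin{lem}
\label{match}
Let $w\in W$, $i\in I$ and $\beta\in\Phi$. Suppose that $(w\omega_j,\beta)<0$ for some
$j\in J\setminus\{i\}$. Then $\ell_{w\omega,\beta}$ and $\ell_{ws_i\omega,\beta}$ are both
defined, and they are equal.
\end{lem}

\begin{proof}
Put $\mu=w\omega$, $\nu=ws_i\omega$ and $v=w\omega_j=ws_i\omega_j$. The roots $w^{-1}\beta$
and $s_iw^{-1}\beta$ are negative and involve $\alpha_j$. So $(\mu,\beta)<0$ and
$(\nu,\beta)<0$. Suppose $\mu\ne\nu$, and let $\gamma$ be the positive root among
$\pm w\alpha_i$. After interchanging $w$ and $ws_i$ if necessary, we have $(\mu,\gamma)>0$.
Let $\Gamma$ be the broken line of $(\mu,\gamma)$.

Let $Q\supset P$ be the maximal parabolic subgroup attached to $j$, and let
$\pi\colon X\to G/Q$ be the projection. We use the notation of~\S\ref{cells} also for
$G/Q$, whose fixed points are indexed by $W\omega_j$. Since $(v,\gamma)=0$, the map
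$\pi\times\pi$ contracts $\Gamma$ to $(e_v,e_v)$. It sends a component
$X^\kappa\times X_\kappa$ of $Z$ onto some $X^{v'}\times X_{v'}$. If this component meets
$\Gamma$, then $e_v\in X^{v'}\cap X_{v'}$, so $v'=v$. Thus a neighborhood of $\Gamma$ in
$Z$ is mapped into $X^v\times X_v$.

Suppose $\beta>0$. Since $X^v$ is smooth at $e_v$, there is a function $f$, regular near
$e_v$ and vanishing on $X^v$, whose differential at $e_v$ is the $E_\beta$-coordinate. As
$Z$ is reduced, $F=f\circ\pi\circ\pr_1$ is a section of $\CI_Z$ on a neighborhood of
$\Gamma$. For $\xi\in\CT$ the regular function $\xi(F)$ is constant on $\Gamma$. Its values
at $z_\mu$ and $z_\nu$ are $\ell_{\mu,\beta}(\xi)$ and $\ell_{\nu,\beta}(\xi)$. For
$\beta<0$ we use $X_v$ and $\pr_2$ in place of $X^v$ and $\pr_1$.
\end{proof}

\subsection{Independence of the fixed point}
From now until the end of~\S\ref{four}, $X$ satisfies the assumption of
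Theorem~\ref{main}(b).

\begin{prop}
\label{indep}
For every root $\beta$, the functional $\ell_{\mu,\beta}$ is the same for all
$\mu\in W\omega$ with $(\mu,\beta)<0$.
\end{prop}

\begin{proof}
Let $I'$ be the component of the Dynkin diagram containing the support of $\beta$. For
$w\in W$ put $\delta_w=-w^{-1}\beta$, so that $\delta_{ws_i}=s_i\delta_w$. We have
$(w\omega,\beta)<0$ if and only if $\delta_w$ is positive and its support meets $J$. For
such $w$, call the move $w\mapsto ws_i$ {\em allowed} if the support of $\delta_w$ meets
$J\setminus\{i\}$. By Lemma~\ref{match} it suffices to connect any two such elements by
allowed moves.

Suppose first that $I'$ corresponds to a projective space, with $J\cap I'=\{j\}$. Then
$W\omega_j$ is the set of weights of the standard representation or of its dual, and
exactly one of them has negative product with $\beta$. So all our elements $w$ give the
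same $w\omega_j$. The stabilizer of $\omega_j$ is generated by the $s_i$ with $i\ne j$, and
these moves are allowed.

Now suppose $|J\cap I'|\geq2$. Given $w$, choose $j\in J$ in the support of $\delta_w$. The
moves with $i\ne j$ are allowed and keep $j$ in the support. Using them we arrange that
$(\delta_w,\alpha_i)\geq0$ for all $i\ne j$. Then the support of $\delta_w$ is all of
$I'$, because a node $i$ outside the support and adjacent to it would have
$(\delta_w,\alpha_i)<0$.

When the support is $I'$, every move is allowed, since $|J\cap I'|\geq2$. A move with
$(\delta_w,\alpha_i)\leq0$ keeps the support equal to $I'$. By such moves we make $\delta_w$
equal to the unique dominant root $\delta$ in $W\beta$. Two elements with
$\delta_w=\delta_{w'}=\delta$ differ on the right by an element of the stabilizer of
$\delta$. This stabilizer is generated by the $s_i$ with $(\delta,\alpha_i)=0$, which again
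give allowed moves.
\end{proof}

Since $J$ meets every component of the diagram, each root $\beta$ admits some $\mu$ with
$(\mu,\beta)<0$. We write $\ell_\beta=\ell_{\mu,\beta}$. Let $V^+$ and $V^-$ be the
subspaces of $\CT^*$ spanned by the $\ell_\beta$ with $\beta>0$ and with $\beta<0$.

\section{The tangent space at the total degeneration}
\label{four}

\subsection{The example $G=\PGL_2$}
\label{rank one}
Here $X=\Lambda=\BP^1$, there is one positive root $\alpha$, and $Z=\Gamma$ is the broken
line joining $z_\mu$ to $z_\nu$. Take homogeneous coordinates $a_0,a_1$ on the first factor
vanishing at $e_\mu,e_\nu$ respectively, and $b_0,b_1$ on the second factor vanishing at
$e_\nu,e_\mu$ respectively. Then $\Gamma=\{a_1b_1=0\}$, and a section of the normal bundle
$\CO_\Gamma(\Gamma)$ is a form
\begin{equation*}
c\,a_0b_1+c'a_1b_0+\tau\,a_0b_0\pmod{a_1b_1}.
\end{equation*}
Its values at $z_\nu$ and $z_\mu$ are given by $c$ and $c'$. The group
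$U_{-\alpha}\times U_\alpha$ fixes $a_1,b_1$ and acts by $a_0\mapsto a_0+ta_1$,
$b_0\mapsto b_0+t'b_1$. Hence it acts on the coefficients by
\begin{equation}
\label{conic}
c\mapsto c+t'\tau,\qquad c'\mapsto c'+t\tau,\qquad\tau\mapsto\tau.
\end{equation}

\subsection{Local model along a broken line}
\label{local}
We return to general $G$. Let $\alpha$ be a {\em simple} root, let $(\mu,\alpha)>0$ and
$\nu=s_\alpha\mu$, and let $\Lambda,\Gamma$ be as in~\S\ref{broken}. Then $\nu$ covers
$\mu$ in the Bruhat order. Let $P_\alpha\supset B$ and $P^-_\alpha\supset B^-$ be the
minimal parabolic subgroups attached to $\alpha$, and let $L_\alpha$ be their common Levi
subgroup, so that $\Lambda=L_\alpha e_\mu$. The orbits
\begin{equation*}
\Omega^-=P^-_\alpha e_\nu=C^\mu\cup C^\nu,\qquad\Omega^+=P_\alpha e_\mu=C_\mu\cup C_\nu
\end{equation*}
are smooth, and they are open in $X^\mu$ and in $X_\nu$ respectively.

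An intersection of two parabolic subgroups is smooth and connected. Comparing roots, we see
that the stabilizer of $e_\nu$ in $P^-_\alpha$ lies in $B^-$. This gives a smooth
retraction $\Omega^-\to P^-_\alpha/B^-\simeq\Lambda$ whose fiber over $e_\nu$ is $C^\nu$.
In the same way we get a smooth retraction $\Omega^+\to\Lambda$ whose fiber over $e_\mu$ is
$C_\mu$. Let $p\colon\Omega=\Omega^-\times\Omega^+\to\Lambda\times\Lambda$ be their product.

\begin{lem}
\label{model}
In a neighborhood of $\Gamma$ in $X\times X$, the scheme $Z$ coincides with the divisor
$p^{-1}(\Gamma)\subset\Omega$.
\end{lem}

\begin{proof}
Since $\nu$ covers $\mu$, the only components of $Z$ meeting $\Omega$ are
$X^\mu\times X_\mu$ and $X^\nu\times X_\nu$. Both lie in $X^\mu\times X_\nu$, in which
$\Omega$ is open. They intersect $\Omega$ in $\Omega^-\times C_\mu$ and
$C^\nu\times\Omega^+$. The union of these two sets is $p^{-1}(\Gamma)$, which is reduced
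because $p$ is smooth.
\end{proof}

Let $\CN_\Omega$ be the normal bundle of $\Omega$ in $X\times X$. The lemma gives an exact
sequence
\begin{equation}
\label{conormal}
\CN_\Omega^\vee|_\Gamma\to\CI_Z\otimes\CO_\Gamma\to\CO_\Gamma(-\Gamma)\to0,
\end{equation}
where the second arrow is the restriction of functions to $\Lambda\times\Lambda$. The group
$U_{-\alpha}\times U_\alpha$ preserves $Z$, $\Omega$, $\Lambda\times\Lambda$ and $\Gamma$,
so it acts on this sequence. We extract two equivariant maps from it.

\subsubsection{The directions normal to $\Omega^-$}
\label{rho}
Let $\CN$ be the restriction to $\Lambda$ of the normal bundle of $\Omega^-$ in $X$. It is
$L_\alpha$-equivariant, and $\pr_1^*\CN$ is a direct summand of $\CN_\Omega|_\Gamma$.
Composing $\xi\in\CT$ with the first arrow of~(\ref{conormal}), we obtain a map
\begin{equation*}
\rho\colon\CT\to H^0(\Gamma,\pr_1^*\CN)=H^0(\Lambda,\CN).
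\end{equation*}
The equality holds because $\pr_{1*}\CO_\Gamma=\CO_\Lambda$. The map $\rho$ is
$U_{-\alpha}\times U_\alpha$-equivariant, and $1\times U_\alpha$ acts trivially on its
target. For $\kappa\in\{\mu,\nu\}$, the fiber of $\CN$ at $e_\kappa$ has a basis formed by
the $E_\beta$ with $\beta>0$, $\beta\ne\alpha$ and $(\kappa,\beta)<0$. Evaluating at
$z_\kappa$ shows that the $E_\beta$-coordinate of $\rho(\xi)(e_\kappa)$ is
$\ell_\beta(\xi)$.

\subsubsection{The direction tangent to $\Omega$}
\label{sigma}
Let $T_\alpha=(\ker\alpha)^0_{\rm red}\subset T$ act diagonally on $X\times X$. This torus
fixes $\Lambda\times\Lambda$ pointwise, so it acts trivially on $\CO_\Gamma(-\Gamma)$. Its
weights on $\CN_\Omega^\vee|_\Gamma$ are restrictions of roots different from $\pm\alpha$,
so they are nontrivial. Taking invariants in~(\ref{conormal}) gives
$(\CI_Z\otimes\CO_\Gamma)^{T_\alpha}\simeq\CO_\Gamma(-\Gamma)$. Restricting $\xi$ to this
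summand defines a map
\begin{equation*}
\sigma\colon\CT\to H^0(\Gamma,\CO_\Gamma(\Gamma)).
\end{equation*}
It is equivariant for $U_{-\alpha}\times U_\alpha$, because this group commutes with
$T_\alpha$. The $T_\alpha$-invariant parts of the normal spaces of $Z$ at $z_\nu$ and
$z_\mu$ are spanned by $E_\alpha$ and $E_{-\alpha}$ respectively. So the coefficients $c$
and $c'$ of~\S\ref{rank one} pull back under $\sigma$ to nonzero multiples of $\ell_\alpha$
and $\ell_{-\alpha}$.

\subsection{The action of simple root subgroups}

\begin{lem}
\label{roots}
Let $\alpha,\beta$ be positive roots, and put $\Phi'=\Phi\cap(\BR\alpha+\BR\beta)$. Suppose
that $(\alpha,\beta)\geq0$, or that $\Phi'$ is of type $B_2$ or $G_2$. Then there is
$\kappa\in W\omega$ with $(\kappa,\beta)<0$ and $(\kappa,\alpha)\leq0$.
\end{lem}

\begin{proof}
Suppose $(\alpha,\beta)\geq0$, and take any $\kappa$ with $(\kappa,\beta)<0$. If
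$(\kappa,\alpha)>0$, then $s_\alpha\kappa$ works, since
$(s_\alpha\kappa,\beta)\leq(\kappa,\beta)$.

In the other two cases it suffices to find $\kappa\in W\omega$ orthogonal to no root of
$\Phi'$. Indeed, the Weyl group of $\Phi'$ then moves $\kappa$ to an element having
negative product with all positive roots of $\Phi'$. The component $I'$ containing $\Phi'$
is not of type $A$, so $|J\cap I'|\geq2$. In type $G_2$ this means $I'\subset J$, and
$\kappa=\omega$ works.

In types $B_n$, $C_n$ and $F_4$, use the standard orthonormal coordinates
of~\cite[Planches]{bo}. By the choice of the $c_j$, the $I'$-component of $\omega$ is not
proportional to a rational vector. So it has two nonzero coordinates with different
absolute values. The roots in the corresponding coordinate plane form a system $\Phi''$ of
type $B_2$, and none of them is orthogonal to $\omega$. The intersection of $\Phi$ with a
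linear subspace is $W$-conjugate to a subsystem generated by simple
roots~\cite[VI, \S1.7, Proposition~24]{bo}, and $I'$ has only one double edge. Hence
$\Phi'=w\Phi''$ for some $w\in W$, and $\kappa=w\omega$ works.
\end{proof}

\begin{prop}
\label{action}
Let $\alpha$ be a simple root.

\textup{(a)} For every positive root $\beta\ne\alpha$, the group $1\times U_\alpha$ fixes
$\ell_\beta$, and $U_{-\alpha}\times1$ fixes $\ell_{-\beta}$.

\textup{(b)} There is $\tau_\alpha\in\CT^*$ such that
\begin{equation*}
\{(1,u)\ell_\alpha-\ell_\alpha : u\in U_\alpha\}=
\{(u,1)\ell_{-\alpha}-\ell_{-\alpha} : u\in U_{-\alpha}\}=k\tau_\alpha.
\end{equation*}

\textup{(c)} The group $U_{-\alpha}\times1$ preserves $V^+$, and $1\times U_\alpha$
preserves $V^-$.
\end{prop}

\begin{proof}
By symmetry, in (a) and (c) it suffices to prove the first assertion. By
Proposition~\ref{indep} we may compute $\ell_\beta$ at any convenient fixed point.

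(a) Choose $\kappa$ with $(\kappa,\beta)<0$. If $(\kappa,\alpha)\geq0$, apply
Lemma~\ref{span}(b). Otherwise apply~\S\ref{rho} with $\nu=\kappa$. The functional
$\ell_\beta$ factors through $\rho$, which is invariant under $1\times U_\alpha$.

(b) Choose $\mu$ with $(\mu,\alpha)>0$, and let $\tau_\alpha$ be the pullback of the
coefficient $\tau$ under the map $\sigma$ of~\S\ref{sigma}. The claim follows
from~(\ref{conic}).

(c) Let $\beta>0$. If some $\kappa$ has $(\kappa,\beta)<0$ and $(\kappa,\alpha)\leq0$, then
$(U_{-\alpha}\times1)\ell_\beta\subset V^+$ by Lemma~\ref{span}(b). Suppose there is no such
$\kappa$. By Lemma~\ref{roots}, $(\alpha,\beta)<0$ and $\Phi'$ is of type $A_2$. So the
$\alpha$-string through $\beta$ is $\{\beta,\beta+\alpha\}$. Choose $\mu$ with
$(\mu,\beta)<0$. Then $(\mu,\alpha)>0$, and we use~\S\ref{rho}.

The stabilizer of $e_\mu$ in $L_\alpha$ is $TU_\alpha$. The $E_\beta$-coordinate on the
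fiber of $\CN$ at $e_\mu$ is $U_\alpha$-invariant, since no $\beta-n\alpha$ with $n\geq1$
is a root. So it defines an $L_\alpha$-equivariant quotient line bundle $\CN\to\CM$, with
weight $\beta$ at $e_\mu$ and weight $s_\alpha\beta=\beta+\alpha$ at $e_\nu$. The tangent
bundle of $\Lambda$ has degree $2$ and weights $-\alpha,\alpha$ at these points, so $\CM$
has degree $1$. Therefore $H^0(\Lambda,\CM)^*$ is spanned by the evaluations at $e_\mu$ and
$e_\nu$. Under the equivariant map $\CT\to H^0(\Lambda,\CN)\to H^0(\Lambda,\CM)$ they pull
back to nonzero multiples of $\ell_\beta$ and $\ell_{\beta+\alpha}$. Hence the span of
$\ell_\beta$ and $\ell_{\beta+\alpha}$ is stable under $U_{-\alpha}\times1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}
Put
\begin{equation*}
V=V^++V^-+\sum_{i\in I}k\tau_{\alpha_i}\subset\CT^*.
\end{equation*}
Let $\alpha'$ be a simple root and $u'\in U_{\alpha'}$. By Proposition~\ref{action},
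$(1,u')$ maps $V^+$ into $V$ and preserves $V^-$. For a simple root $\alpha$, choose
$u\in U_{-\alpha}$ with $\tau_\alpha=((u,1)-1)\ell_{-\alpha}$. By parts (a) and (b) of the
proposition, the operator $(u,1)-1$ maps $V^-$ into $k\tau_\alpha$. It commutes with
$(1,u')$, so
\begin{equation*}
(1,u')\tau_\alpha=((u,1)-1)(1,u')\ell_{-\alpha}\in((u,1)-1)V^-\subset k\tau_\alpha.
\end{equation*}
Thus $V$ is stable under $1\times U_{\alpha'}$. The simple root subgroups generate
$U$,\footnote{This holds in every characteristic. They generate a closed connected
$T$-stable subgroup, which is the product of the root subgroups it contains. A positive
root $\beta$ that is not simple has the form $\gamma+n\alpha$, where $n\geq1$, $\alpha$ is
simple, $\gamma>0$ and $\gamma-\alpha\notin\Phi$. Then $U_\beta$ enters Chevalley's formula
for the commutator of $U_\alpha$ and $U_\gamma$ with coefficient $\pm1$, and one concludes
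by induction on the height.} so $V$ is stable under $1\times U$. By symmetry it is stable
under $U^-\times1$. Now Lemma~\ref{span}(a) gives $V=\CT^*$, and
\begin{equation*}
\dim\CT\leq|\Phi|+|I|=\dim G.
\end{equation*}

Since $Z$ lies on the subvariety $\ol G$ of dimension $\dim G$, the scheme $\HD_X$ is
smooth of dimension $\dim G$ at $Z$. Its singular locus is closed and
$B^-\times B$-stable, so it is empty by Lemma~\ref{unique}. Being smooth and connected,
$\HD_X$ is integral. Therefore it equals $\ol G$. \qed

\section{Flag varieties of Picard number one}
\label{five}

In this section $X$ has a simple factor of Picard number one that is not a projective
space. Let $I'$ be its Dynkin diagram, $W'\subset W$ its Weyl group, and $J\cap I'=\{j\}$.
Note that $|I'|\geq2$.

\subsection{A second fixed point}

\begin{lem}
\label{second}
There is $\kappa\in W'\omega$ with $\kappa\ne\omega$ and $(\kappa,\alpha_j)>0$.
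\end{lem}

\begin{proof}
Choose $w$ in the stabilizer of $\omega$ in $W'$ such that $\delta=w\alpha_j$ satisfies
$(\delta,\alpha_i)\geq0$ for all $i\ne j$. Write $\delta=\sum n_i\alpha_i$. Then $n_j=1$.

Suppose that $(\delta,\alpha_j)>0$. Then $\delta$ is dominant, so $\delta\ne\alpha_j$. The
two roots have the same length, so $\langle\alpha_j,\delta^\vee\rangle=1$. The equality
$\sum n_i\langle\alpha_i,\delta^\vee\rangle=2$ shows that a second simple root is not
orthogonal to $\delta$. Outside type $A$, the highest root and the highest short root are
multiples of fundamental weights~\cite[Planches]{bo}. So $I'$ is of type $A$ and $j$ is an
end node. Our factor is then a projective space, which is excluded.

Hence $(\delta,\alpha_j)\leq0$, and the coefficient of $\alpha_j$ in $s_j\delta$ is
positive. Put $\kappa=w^{-1}s_j\omega$. Then $\kappa\ne\omega$ and
$(\kappa,\alpha_j)=(\omega,s_j\delta)>0$.
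\end{proof}

\subsection{Sliding one component}
\label{slide}
Assume first that $G$ is simple. The element $\nu=s_j\omega$ is the least element of
$W\omega\setminus\{\omega\}$. Let $\Lambda=X_\nu$ be the Schubert curve and $D=X^\nu$ the
Schubert divisor. We have $Z=(X\times\{e_\omega\})\cup Z_1$, where $Z_1$ is the reduced
union of the other components, and
\begin{equation}
\label{sandwich}
D\times\Lambda\subset Z_1\subset D\times X.
\end{equation}
We let the point $e_\omega$ move along $\Lambda$ and keep $Z_1$ fixed. That is, let
$\Delta_\Lambda\subset X\times\Lambda$ be the graph of the inclusion, and put
\begin{equation*}
\mathcal Z=(X\times\Delta_\Lambda)\cup(Z_1\times\Lambda)\subset X\times X\times\Lambda.
\end{equation*}
By~(\ref{sandwich}) the scheme-theoretic intersection of the two pieces is
$D\times\Delta_\Lambda$. So there is an exact sequence
\begin{equation*}
0\to\CI_D\boxtimes\CO_{\Delta_\Lambda}\to\CO_{\mathcal Z}\to\CO_{Z_1\times\Lambda}\to0,
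\end{equation*}
and $\mathcal Z$ is flat over $\Lambda$. Its fiber over $e_\omega$ contains $Z$. The
analogous sequence for $Z$ shows that they have the same Hilbert polynomial, so this fiber
is $Z$.

If $G$ is not simple, $Z$ is the product of the total degenerations of the simple factors.
We then take the above family for our factor and the constant family for the others. In
all cases we obtain a morphism
\begin{equation*}
\varphi\colon\Lambda\to\HD_X,\qquad\varphi(e_\omega)=Z.
\end{equation*}
It is $T\times T$-equivariant, where $T\times T$ acts on $\Lambda$ through the second
factor.

\subsection{Proof of Theorem~\ref{main}(c)}
Let $\xi\in\CT$ be the image under $d\varphi$ of a nonzero tangent vector at $e_\omega$. It
has weight $(0,-\alpha_j)$. The component through $z_\omega$ moves in the direction
$E_{-\alpha_j}$. For $\kappa$ as in Lemma~\ref{second}, the family is constant near
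$(z_\kappa,e_\omega)$. Hence
\begin{equation}
\label{differ}
\ell_{\omega,-\alpha_j}(\xi)\ne0,\qquad\ell_{\kappa,-\alpha_j}(\xi)=0.
\end{equation}
Let $\xi_0\in T_Z\ol G$ be the tangent vector induced by
$(0,E_{-\alpha_j})\in\fg\oplus\fg$. It has the same weight as $\xi$, and both functionals
in~(\ref{differ}) are nonzero on it. So $\xi$ is not a multiple of $\xi_0$, and
$\xi\notin T_Z\ol G$ by~(\ref{weight}).

Since $\Lambda$ is reduced, it follows that $\varphi(\Lambda)$ is not contained in the
underlying set of $\ol G$. By Theorem~\ref{brion}, $\HD_X$ has at least two irreducible
components. Each of them is $G\times G$-stable and contains $Z$ by Lemma~\ref{unique}. So
$\HD_X$ is singular along the orbit of $Z$, which is the closed orbit of $\ol G$. \qed

\subsection{Example for odd quadrics}
The other components can be larger than $\ol G$. Let $\operatorname{char}k\ne2$, and let $X$
be a smooth quadric of dimension $2n-1$. Choose a maximal isotropic subspace $F$ and
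{\em two} complete flags $F_\bullet,F'_\bullet$ in it. They define a chain
$A_0\subset\dots\subset A_{2n-1}=X$, where
\begin{equation*}
A_i=\BP(F_{i+1})\quad(i<n),\qquad A_i=X\cap\BP\bigl((F'_{2n-1-i})^\perp\bigr)\quad(i\geq n).
\end{equation*}
Each $A_i$ is a translate of the Schubert variety of dimension $i$. Given two such chains
$A_\bullet,A'_\bullet$, put $Y=\bigcup_iA_{2n-1-i}\times A'_i$. As in~\S\ref{slide}, the
$i$-th component meets the union of the later ones in the scheme $A_{2n-2-i}\times A'_i$.
So $Y$ has the Hilbert polynomial and the class of $Z$. A chain depends on
$n(n+1)/2+n(n-1)$ parameters, and $Y$ determines both chains. Thus
$\dim\HD_X\geq3n^2-n$, which exceeds $\dim G=2n^2+n$ for $n\geq3$.

\section{The wonderful compactification over the integers}
\label{six}

We prove Corollary~\ref{integral}. Euler characteristics are locally constant in flat
families, and the condition in the corollary fixes the Hilbert polynomial of an ample line
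bundle. So the functor is represented by a union $\CH$ of connected components of
$\Hilb(\CB\times\CB)$, and $\CH$ is projective over $\BZ$.

\subsection{The fibers}
Let $Y\in\CH(k)$, with $k$ algebraically closed. The top degree part of the polynomial
$\chi(Y,\CL_\lambda\boxtimes\CL_{\lambda'})$ determines the intersection numbers of the
fundamental class of $Y$ with all monomials in divisor classes. These classes generate the
rational Chow ring of $\CB_k\times\CB_k$, and the Chow group has no torsion. So $Y$ has the
class of the diagonal. Thus $\CH_k$ is a nonempty open and closed subscheme of
$\HD_{\CB_k}$.

The connected automorphism group of $\CB_k$ is the given adjoint group~\cite{d}. Every
simple factor of $\CB_k$ is $\BP^1$ or has Picard number at least $2$. By
Theorem~\ref{main}, $\CH_k$ is the wonderful compactification.

\subsection{Flatness}
Let $\CH'\subset\CH$ be the schematic closure of the generic fiber, with ideal sheaf
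$\mathcal J$. It is flat and projective over $\BZ$, so for every prime $p$ its fiber
$\CH'_p$ has the dimension of the group. The scheme $\CH_p$ is integral of the same
dimension, so $\CH'_p=\CH_p$. By the flatness of $\CH'$ this gives
$\mathcal J/p\mathcal J=0$. Every closed point of $\CH$ lies over some prime, so
$\mathcal J=0$ by Nakayama's lemma. Hence $\CH$ is flat over $\BZ$ with smooth geometric
fibers, and therefore smooth. \qed

\end{document}
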